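\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\mfo}{\mathfrak o}
\newcommand{\mfl}{\mathfrak l}
\newcommand{\mfh}{\mathfrak h}
\newcommand{\con}{\mathfrak C}
\newcommand{\g}{\mathtt g}
\newcommand{\Hk}[1]{\mathbf H^{[#1}}
\newcommand{\Hs}[1]{\mathscr H^{[#1}}
\newcommand{\ab}{{(a,b)^\complement}}

\title[Fluctuation theory of skip-free chains without duality]{Fluctuation
theory of skip-free downward Markov chains without duality, with applications
to branching processes with immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
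We give a short proof of the resolvent formula and the fluctuation identities of
Loeffen, Patie and Wang for continuous-time skip-free downward Markov chains,
with state-dependent killing and explosion allowed. It uses no dual chain and no
Kolmogorov equation. The resolvent formula comes from one observation: as far as
visits below a level $b$ are concerned, killing the chain on $[b,\infty)$ is the
same as killing it at the point $b$. We also obtain their identities for Markov
branching processes with immigration from one first-order linear differential
equation, without computing the transition function.
\end{abstract}

\maketitle

\section{Introduction}

A Markov chain on the integers whose downward steps all have size one cannot pass
a lower level without visiting it. Because of this, its first passage problems
can be solved in terms of a few functions of the state. Choi and Patie \cite{CP}
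developed such a theory in discrete time by means of the Martin boundary.
Loeffen, Patie and Wang \cite{LPW} gave a more elementary treatment in continuous
time. Their main result expresses the resolvent density of a transient chain as
\[
\g(x,y)=\con\,\widehat H(y)\bigl(H(x)-\Hk{y}(x)\bigr),
\]
where $H$, $\widehat H$ and $\Hk{y}$ are excessive functions attached to the
chain, to its dual, and to the chain killed on $[y,\infty)$. From it they derive
hitting and exit probabilities, which they make explicit for Markov branching
processes with immigration (MBIs).

The purpose of this paper is to prove these results, namely Theorems 3.1, 3.3 and
5.4 of \cite{LPW}, by a shorter route and with no additional
hypothesis.\footnote{Statement numbers and comparisons refer to the arXiv version
of \cite{LPW}.} The proof of the resolvent formula in \cite{LPW} constructs the
dual chain, solves its upward passage problem, and returns to the original chain
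through a switching identity. We avoid these steps by noting that a path which
has jumped over $b$ must hit $b$ before it can visit a lower state. With $G$ the
resolvent and $G^{[b}$ the resolvent killed on $[b,\infty)$, this gives
\[
G(x,y)=G^{[b}(x,y)+\PP_x(T_b<\zeta)\,G(b,y),\qquad y\le b .
\]
Dividing by $G(\mfo,y)$, for a reference point $\mfo$, and sending $y$ to the
bottom of the state space yields
\[
H(x)=\Hk{b}(x)+\PP_x(T_b<\zeta)\,H(b).
\]
This single identity contains the downward passage probability, the hitting
probability of an arbitrary point, and the resolvent formula. The function
$\widehat H$ is merely a normalising factor.

The saving is larger for MBIs. Besides the general theory, the proof in
\cite{LPW} needs uniqueness for the forward equations, the branching property,
the generating function of $X_t$, a stationary measure, and a limit of vanishing
killing rates for the chains that are not transient. None of these is needed
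here. Counting jumps into and out of each state gives a first-order linear
equation for the generating function of a killed resolvent. Its solution gives
the exit identities for transient and recurrent chains alike.

The ingredients have precedents. For L\'evy and Markov additive processes with
one-sided jumps, the link between scale functions, occupation densities and
hitting times of points goes back at least to Pistorius \cite{Pis} and to Ivanovs
and Palmowski \cite{IP}. Our first displayed decomposition of $G$ is the form that
idea takes for chains, and an equivalent identity is reached in \cite{LPW} through
duality. Noba \cite{Noba} defined scale functions through excursion measures for
standard processes with one-sided jumps and obtained two-sided exit formulas and
killed potential densities; Yamato \cite{Yam} did so for skip-free chains on the
nonnegative integers. The triangular structure of a skip-free generator is used
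by Chen and Zhang \cite{CZ} to solve Poisson equations, and by Li, Liu and Liu
\cite{LLL} to compute Green matrices by truncation. The integrals that describe
downward passage for MBIs are due to Vidmar \cite{Vid}, and to Duhalde, Foucart
and Ma \cite{DFM} in continuous state space. From \cite{LPW} we take the
statements, the notation and two routine arguments, which are indicated where
they occur. No result of these papers is assumed. We do not revisit the compound
Poisson case \cite[Theorem 4.1]{LPW}, whose identities were essentially known
before.

Section \ref{sec_prelim} fixes the setting and proves two elementary lemmas.
Section \ref{sec_main} proves the general theorems, and Section \ref{sec_MBI}
treats MBIs.

\section{Preliminaries}\label{sec_prelim}

Let $E=[\mfl,\mfh]\cap\mathbb Z$, where $-\infty\le\mfl<\mfh\le\infty$ and finite
endpoints are integers. Let $Q$ be a Q-matrix on $E$ with finite total rates
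$Q(x)=-Q(x,x)$ and killing rates $Q(x,\partial)=-\sum_{y\in E}Q(x,y)\ge0$. We
assume that it is skip-free downward:
\begin{equation}\label{skipfree}
Q(x,x-1)>0\quad\text{for }x>\mfl,\qquad Q(x,y)=0\quad\text{for }y<x-1 .
\end{equation}
Under $\PP_x$, the process $X$ is the minimal chain with these rates, started at
$x$ and built from its jump chain and holding times as in \cite{Nor}. At its
lifetime $\zeta$, which is the time of killing or of explosion, it moves to the
cemetery $\partial$ and stays there. Functions on $E$ are extended by
$f(\partial)=0$. We write $P_tf(x)=\EE_x[f(X_t)]$ and
$Qf(x)=\sum_{y\in E}Q(x,y)f(y)$. A function $f\ge0$ is excessive if $P_tf\le f$
for all $t\geq 0$.

For $A\subseteq\mathbb R$ put $E^A=E\setminus A$,
$T_A=\inf\{t\ge0:X_t\in A\}$ and
\[
G^A(x,y)=\EE_x\int_0^{T_A}\one_{\{X_t=y\}}\,dt,\qquad x,y\in E .
\]
Thus $G^A(x,y)=0$ if $x$ or $y$ lies in $A$, and $G=G^\emptyset$ is the resolvent.
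We abbreviate $T_{\{a\}}$ to $T_a$ and $[b,\infty)$ to $[b$, and we set
\[
h(x,y)=\PP_x(T_y<\zeta).
\]
By \eqref{skipfree}, $h(x,y)$ and $G(x,y)$ are positive for $y\le x$. If all
states are transient, then $G$ is finite, every $Q(x)$ is positive, and almost
surely each state is visited finitely many times. The following two lemmas do not
require transience.

\begin{lemma}\label{lem_split}
For $x,y,a,b\in E$,
\begin{align}
G(x,y)&=G^{[b}(x,y)+h(x,b)\,G(b,y) &&\text{if }y\le b,\label{split1}\\
G^{[b}(x,y)&=G^{\ab}(x,y)+\PP_x(T_a<T_{[b}\wedge\zeta)\,G^{[b}(a,y)
 &&\text{if }a\le x,\ a<b.\label{split2}
\end{align}
In particular $G(x,y)=h(x,y)G(y,y)$, by taking $b=y$ in \eqref{split1}.
\end{lemma}

\begin{proof}
During $[T_{[b},T_b)$ the path is above $b$ or at $\partial$. So the time spent at
$y\le b$ before $T_b$ equals the time spent there before $T_{[b}$, and
\eqref{split1} is the strong Markov property at $T_b$. Likewise, from $x\ge a$ we
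have $T_{\ab}=T_a\wedge T_{[b}$, and \eqref{split2} is the strong Markov property
at $T_a$, as in \cite{LPW}.
\end{proof}

Let $z\in E^A$ with $Q(z)>0$, and let $y\in E\cup\{\partial\}$ with $y\ne z$. A
sojourn at $z$ has mean length $1/Q(z)$ and ends with a jump to $y$ with
probability $Q(z,y)/Q(z)$. Hence
\begin{equation}\label{jumps}
\EE_x\bigl[\text{number of jumps from $z$ to $y$ during }(0,T_A]\bigr]
=G^A(x,z)Q(z,y).
\end{equation}
This gives Dynkin's formula in the form that we need.

\begin{lemma}\label{lem_dynkin}
Suppose that $E^A$ is finite and that the chain can leave $E^A$ from each of its
points. Then $G^A$ is finite and, for $x,y\in E$,
\begin{equation}\label{balance}
\PP_x(X_{T_A}=y,\ T_A<\zeta)=\delta_{xy}+\sum_{z\in E^A}G^A(x,z)Q(z,y).
\end{equation}
Consequently, if $f:E\to\mathbb R$ satisfies $Q|f|<\infty$ on $E^A$, then
\begin{equation}\label{dynkin}
\EE_x\bigl[f(X_{T_A})\one_{\{T_A<\zeta\}}\bigr]
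=f(x)+\sum_{z\in E^A}G^A(x,z)\,Qf(z).
\end{equation}
\end{lemma}

\begin{proof}
The number of jumps needed to leave the finite set $E^A$ has a geometric tail, so
$G^A$ is finite. Up to time $T_A\wedge\zeta$, the number of jumps into $y$ minus
the number of jumps out of $y$ equals
$\one_{\{X_{T_A\wedge\zeta}=y\}}-\delta_{xy}$. Taking expectations with
\eqref{jumps} gives \eqref{balance}. Multiply by $f(y)$ and sum over $y$; the sums
converge absolutely, and we obtain \eqref{dynkin}.
\end{proof}

The lemma always applies to $A=\ab$ with $a<b$ in $E$, since the chain can step
down to $a$.

Finally, when all states are transient, fix a positive measure $\pi$ on $E$ and
put
\[
\g^A(x,y)=\frac{G^A(x,y)}{\pi(y)},\qquad \g=\g^\emptyset,\qquad
\widehat G(y,x)=\pi(x)\g(x,y).
\]
In \cite{LPW}, $\pi$ is excessive and $\widehat G$ is the resolvent of the dual
chain, whose rates are $\widehat Q(y,x)=\pi(x)Q(x,y)/\pi(y)$. The two definitions
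agree. Indeed, $G(x,y)$ is the sum of
$\prod_{i=1}^nQ(x_{i-1},x_i)/\prod_{i=0}^nQ(x_i)$ over all jump sequences
$x=x_0,\dots,x_n=y$, and reversing a sequence while replacing $Q$ by $\widehat Q$
multiplies its term by $\pi(x)/\pi(y)$. The dual chain plays no role in the
proofs.

\section{Potential theory and fluctuation identities}\label{sec_main}

The next two theorems are Theorems 3.1 and 3.3 of \cite{LPW}. A limit as
$y\downarrow\mfl$ or $x\uparrow\mfh$ means the value at that endpoint when the
endpoint is finite. In property (iv) below we have supplied the inequality
``$>0$'', which is missing from the statement in \cite{LPW}.

\begin{theorem}\label{thm_res}
Suppose that \eqref{skipfree} holds and that every state is transient. Fix
$\mfo\in E$ and put $\con=\g(\mfo,\mfo)$. For $x,y,b\in E$ the limits
\[
H(x)=\lim_{y\downarrow\mfl}\frac{G(x,y)}{G(\mfo,y)},\qquad
\Hk{b}(x)=\lim_{y\downarrow\mfl}\frac{G^{[b}(x,y)}{G(\mfo,y)},\qquad
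\widehat H(y)=\lim_{x\uparrow\mfh}\frac{\widehat G(y,x)}{\widehat G(\mfo,x)}
\]
exist, and the following statements hold.
\begin{enumerate}
\item For $a\le x$ in $E$, $\PP_x(T_a<\zeta)=H(x)/H(a)$.
\item $H$ is excessive. It is the only function $f:E\to(0,\infty)$ such that
 \begin{enumerate}
 \item[(i)] $f$ is nonincreasing;
 \item[(ii)] $f(\mfo)=1$;
 \item[(iii)] for each $a\in E$, $f$ is harmonic on $E\cap[a,\infty)$ for the
 chain stopped at $T_a$, that is, $\EE_x[f(X_{t\wedge T_a})]=f(x)$ for $x\ge a$
 and $t\ge0$;
 \item[(iv)] if $\mfh=\infty$ and $\PP_x(T_a=\zeta=\infty)>0$ for some $a<x$ in
 $E$, then $f(\infty):=\lim_{y\to\infty}f(y)=0$.
 \end{enumerate}
\item For $x,y\in E$,
\begin{equation}\label{resolvent}
\g(x,y)=\con\,\widehat H(y)\bigl(H(x)-\Hk{y}(x)\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c=x\wedge\mfo$. For $y\le c$, \eqref{split1} with $b=c$ gives
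$G(x,y)/G(\mfo,y)=h(x,c)/h(\mfo,c)$. So $H(x)$ exists and lies in $(0,\infty)$.
Now divide \eqref{split1} by $G(\mfo,y)$ and let $y\downarrow\mfl$. We find that
$\Hk{b}(x)$ exists and that
\begin{equation}\label{key}
H(x)=\Hk{b}(x)+h(x,b)H(b),\qquad x,b\in E .
\end{equation}

(1). This is \eqref{key} with $b=a$, since $\Hk{a}(x)=0$ for $x\ge a$.

(3). By \eqref{key} with $b=y$,
\[
\g(x,y)=h(x,y)\g(y,y)=\frac{\g(y,y)}{H(y)}\bigl(H(x)-\Hk{y}(x)\bigr).
\]
For $x\ge y\vee\mfo$ it follows that
$\widehat G(y,x)/\widehat G(\mfo,x)=\g(x,y)/\g(x,\mfo)=\g(y,y)/(\con H(y))$. Hence
$\widehat H(y)$ exists and $\con\widehat H(y)=\g(y,y)/H(y)$, which proves
\eqref{resolvent}.

(2). Here we use the same standard argument as \cite{LPW}. Each $G(\cdot,y)$ is
excessive by the Markov property, hence so is $H$ by Fatou's lemma. Property (ii)
is clear and (i) follows from (1). By (1) and the Markov property,
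$H(X_{t\wedge T_a})=H(a)\PP_x(T_a<\zeta\mid X_s,\,s\le t)$ for $x\ge a$, which
gives (iii).

Let $f>0$ satisfy (i) and (iii), and let $x\ge a$. Then
$0\le f(X_{t\wedge T_a})\le f(a)$, and by transience $X_t\to\infty$ on
$\{T_a=\zeta=\infty\}$. Letting $t\to\infty$ in (iii), we get
\[
f(x)=f(a)h(x,a)+f(\infty)\PP_x(T_a=\zeta=\infty),
\]
where the last term is absent if $\mfh<\infty$. For $f=H$ that term vanishes by
(1), which proves (iv). Conversely, if $f$ satisfies (iv), then
$f(x)/f(a)=H(x)/H(a)$ for all $a\le x$, and (ii) forces $f=H$.
\end{proof}

\begin{theorem}\label{thm_fluc}
In the setting of Theorem \ref{thm_res}, let $x,y,a,b\in E$.
\begin{enumerate}
\item $\PP_x(T_y<\zeta)=\bigl(H(x)-\Hk{y}(x)\bigr)/H(y)$.
\item If $a\le x$ and $a<b$, then
$\PP_x(T_a<T_{[b}\wedge\zeta)=\Hk{b}(x)/\Hk{b}(a)$.
\item If $a<b$, then \eqref{dynkin} holds with $A=\ab$ for every
$f:E\to\mathbb R$ such that $Q|f|<\infty$ on $E^{\ab}$. In particular,
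\[
\PP_x(T_{\ab}<\zeta)=1-\sum_{a<z<b}Q(z,\partial)G^{\ab}(x,z).
\]
Moreover, for $x,y\in(a,b)$,
\begin{equation}\label{res2}
\g^{\ab}(x,y)=\con\,\widehat H(y)
\left(\frac{\Hk{b}(x)}{\Hk{b}(a)}\Hk{y}(a)-\Hk{y}(x)\right).
\end{equation}
\item If $\mfl=-\infty$, then $\Hk{b}(-\infty)=\lim_{a\to-\infty}\Hk{b}(a)$ exists
in $(0,\infty]$ and
\[
\PP_x(T_{[b}<\zeta)=1-\sum_{z\in E^{[b}}Q(z,\partial)G^{[b}(x,z)
-\frac{\Hk{b}(x)}{\Hk{b}(-\infty)} .
\]
If $\mfl>-\infty$, the same formula holds without its last term. In both cases,
for $x,y<b$,
\begin{equation}\label{res1}
\g^{[b}(x,y)=\con\,\widehat H(y)\bigl(\Hk{b}(x)-\Hk{y}(x)\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1). This is \eqref{key}.

(2). Divide \eqref{split2} by $G(\mfo,y)$ and let $y\downarrow\mfl$. As
$G^{\ab}(x,y)=0$ for $y\le a$, we get
$\Hk{b}(x)=\PP_x(T_a<T_{[b}\wedge\zeta)\Hk{b}(a)$. By \eqref{key},
$\Hk{b}(a)=H(a)\bigl(1-h(a,b)h(b,a)\bigr)$, and this is positive because $a$ is
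transient.

(3). Apply Lemma \ref{lem_dynkin}, with $f=1$ on $E$ for the exit probability. For
$y<b$, \eqref{split1} and \eqref{resolvent} give
\[
\g^{[b}(x,y)=\con\,\widehat H(y)\bigl(H(x)-\Hk{y}(x)-h(x,b)H(b)\bigr),
\]
which is \eqref{res1} by \eqref{key}. Substituting \eqref{res1} and (2) in
\eqref{split2} gives \eqref{res2}.

(4). We have just proved \eqref{res1}. By (2), $\Hk{b}$ is positive and
nonincreasing below $b$, so $\Hk{b}(-\infty)$ exists when $\mfl=-\infty$. For
$x\ge b$ the formula reads $1=1$, so let $x<b$. A path that never enters
$[b,\infty)$ either jumps to $\partial$ from below $b$ or makes infinitely many
jumps below $b$. By \eqref{jumps}, the first event has probability
$\sum_{z\in E^{[b}}Q(z,\partial)G^{[b}(x,z)$. By transience, the second is null if
$\mfl>-\infty$. If $\mfl=-\infty$, it is almost surely the decreasing limit of
$\{T_a<T_{[b}\wedge\zeta\}$ as $a\to-\infty$, so by (2) it has probability
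$\Hk{b}(x)/\Hk{b}(-\infty)$.
\end{proof}

\section{Markov branching processes with immigration}\label{sec_MBI}

Now let $E=\{0,1,2,\dots\}$. Fix $\alpha>0$ and $\beta,p,q\ge0$, a probability
measure $\mu$ on $E$ with $\mu(0)>0=\mu(1)$, and a probability measure $\nu$ on $E$
with $\nu(0)=0$. From state $x$, the MBI jumps to $x+j-1$ at rate $\alpha x\mu(j)$,
jumps to $x+j$ at rate $\beta\nu(j)$, and is killed at rate $px+q$. Write
$u^*[s]=\sum_{y\ge0}u(y)s^y$ for the generating function of a sequence $u$, and
$\star$ for convolution. With
\[
\psi(s)=\alpha(\mu^*[s]-s)-ps,\qquad \phi(s)=\beta(1-\nu^*[s])+q,
\]
the rates are summarised by
\begin{equation}\label{Qgf}
\sum_{y\ge0}Q(x,y)s^y=\psi(s)\,xs^{x-1}-\phi(s)s^x,\qquad s\in[0,1].
\end{equation}
The function $\psi$ is convex with $\psi(0)>0\ge\psi(1)$. Let $s_0\in(0,1]$ be its
first positive zero.

Let $\overline\mu(k)=\sum_{j>k}\mu(j)$ and $\overline\nu(k)=\sum_{j>k}\nu(j)$.
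Following \cite{LPW}, set $\Delta W(0)=1/(\alpha\mu(0))$ and $\pi(0)=\varpi(0)=1$,
and for $k\ge0$ define
\begin{gather*}
\Delta W(k+1)=\sum_{j=0}^k\Delta W(j)\,
\frac{\alpha\overline\mu(k+1-j)+p}{\alpha\mu(0)},\qquad
W(k)=\sum_{j=0}^k\Delta W(j),\\
\kappa=\beta\,\Delta W\star\overline\nu+qW,\qquad
\pi(k+1)=\frac{(\pi\star\kappa)(k)}{k+1},\qquad
\varpi(k+1)=-\frac{(\varpi\star\kappa)(k)}{k+1}.
\end{gather*}
Put $W(k)=0$ for $k<0$ and, with empty sums equal to $0$,
\[
\Hs{y}(x)=\sum_{l=0}^{y-x-1}\pi(y-x-1-l)\frac{(W\star\varpi)(l)}{l+x+1},
\qquad x,y\ge0 .
\]
If $\beta+q>0$, then $\kappa\geq0$ and $\kappa(0)>0$, so $\pi$ is positive. If
$\beta=q=0$, then $\pi$ and $\varpi$ vanish off $0$, so $\Hs{y}(x)=W(y-x-1)/y$ for
$y\ge1$. The first lemma translates these definitions into generating functions,
and the second solves the linear system \eqref{balance}.

\begin{lemma}\label{lem_gf}
For $s\in[0,s_0)$ the following series converge absolutely, and
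\begin{gather}
W^*[s]=\frac1{\psi(s)},\qquad
\pi^*[s]=\frac1{\varpi^*[s]}=\exp\left(\int_0^s\frac{\phi(u)}{\psi(u)}\,du\right),
\notag\\
\sum_{y\ge0}\Hs{y}(x)s^y=\pi^*[s]\int_0^s\frac{v^x\varpi^*[v]}{\psi(v)}\,dv
=\int_0^s\frac{v^x}{\psi(v)}
\exp\left(\int_v^s\frac{\phi(u)}{\psi(u)}\,du\right)dv.\label{Hgf}
\end{gather}
\end{lemma}

\begin{proof}
We have $\phi(s)=\beta(1-s)\overline\nu^*[s]+q$ and
\[
\frac{\psi(s)}{1-s}=\alpha\mu(0)-\sum_{k\ge1}(\alpha\overline\mu(k)+p)s^k .
\]
So, as identities of formal power series, the recursions say that $W^*=1/\psi$,
$\kappa^*=\phi/\psi$, $(\pi^*)'=\kappa^*\pi^*$ and
$(\varpi^*)'=-\kappa^*\varpi^*$. The definition of $\Hs{y}(x)$ is \eqref{Hgf} read
coefficient by coefficient. The right side of the last display is positive on
$[0,s_0)$, so by the triangle inequality it has no zero in the complex disc
$|s|<s_0$. All the series are therefore Taylor series of functions holomorphic in
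that disc.
\end{proof}

\begin{lemma}\label{lem_voc}
Let $u:E\to\mathbb R$ and $(uQ)(z)=\sum_{w\le z+1}u(w)Q(w,z)$. Then
\[
u(y)=u(0)\pi(y)+\sum_{z<y}(uQ)(z)\,\Hs{y}(z),\qquad y\ge0 .
\]
\end{lemma}

\begin{proof}
By \eqref{Qgf}, $(uQ)^*=\psi\,(u^*)'-\phi\,u^*$ as formal power series. Hence
$(\varpi^*u^*)'=(uQ)^*\varpi^*/\psi$. Integrate, multiply by $\pi^*$ and compare
coefficients using \eqref{Hgf}.
\end{proof}

Together with \eqref{Hgf} and the above formula for $\Hs{y}$ when $\beta=q=0$, the
next theorem is Theorem 5.4 of \cite{LPW}. We write
\[
I(x)=\int_0^{s_0}\frac{v^x\varpi^*[v]}{\psi(v)}\,dv
=\int_0^{s_0}\frac{v^x}{\psi(v)}
\exp\left(-\int_0^v\frac{\phi(u)}{\psi(u)}\,du\right)dv .
\]

\begin{theorem}\label{thm_MBI}
Let $X$ be an MBI and let $x,y\ge0$.
\begin{enumerate}
\item If every state is transient, then $G(x,y)=\pi(y)I(x)-\Hs{y}(x)$. If
$\beta=q=0$ and $y\ge1$, then $G(x,y)=\bigl(s_0^xW(y-1)-W(y-x-1)\bigr)/y$.
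\item If every state is transient, then
\[
\PP_x(T_y<\zeta)=\frac{\pi(y)I(x)-\Hs{y}(x)}{\pi(y)I(y)} .
\]
If $\beta=q=0$, then $\PP_x(T_0<\zeta)=s_0^x$ and
\[
\PP_x(T_y<\zeta)=\frac{s_0^xW(y-1)-W(y-x-1)}{s_0^yW(y-1)},\qquad y\ge1 .
\]
If every state is recurrent, then $\PP_x(T_y<\zeta)=1$.
\item For all values of the parameters and $0\le a\le x<b$,
\begin{align*}
\PP_x(T_a<T_{[b}\wedge\zeta)&=\frac{\Hs{b}(x)}{\Hs{b}(a)},\\
\PP_x(T_{\ab}<\zeta)&=1-\sum_{z=a+1}^{b-1}(pz+q)
\left(\frac{\Hs{b}(x)}{\Hs{b}(a)}\Hs{z}(a)-\Hs{z}(x)\right).
\end{align*}
If $\beta+q>0$, then
\[
\PP_x(T_{[b}<\zeta)=1-\sum_{z=0}^{b-1}(pz+q)
\left(\frac{\pi(z)}{\pi(b)}\Hs{b}(x)-\Hs{z}(x)\right),
\]
and if $\beta=q=0$, then
\[
\PP_x(T_{[b}<\zeta)=1+p\sum_{z=0}^{b-x-2}W(z)
-\frac{W(b-x-1)}{W(b-1)}\left(1+p\sum_{z=0}^{b-2}W(z)\right).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (3). Put $\rho=\PP_x(T_a<T_{[b}\wedge\zeta)$ and
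$u=G^{\ab}(x,\cdot)$. Then $u(0)=0$, and by \eqref{balance} we have
$(uQ)(z)=\rho\,\delta_{az}-\delta_{xz}$ for $z<b$. Lemma \ref{lem_voc} gives
\begin{equation}\label{MBI2}
G^{\ab}(x,y)=\rho\,\Hs{y}(a)-\Hs{y}(x),\qquad y\le b .
\end{equation}
At $y=b$ this reads $\rho\,\Hs{b}(a)=\Hs{b}(x)$. The case $x=b-1$, where
$\Hs{b}(x)=W(0)/b>0$, shows that $\Hs{b}(a)>0$. This proves the first identity,
and the second follows from \eqref{MBI2} and \eqref{dynkin} with $f=1$. If
$\beta=q=0$, then $0$ is absorbing. So $\PP_x(T_{[b}<\zeta)$ is the second
probability minus the first, both taken with $a=0$, and inserting
$\Hs{z}(x)=W(z-x-1)/z$ gives the fourth identity.

If $\beta+q>0$, the chain can leave $\{0,\dots,b-1\}$ by immigration or killing,
so Lemma \ref{lem_dynkin} applies to $A=[b$. For $u=G^{[b}(x,\cdot)$ it gives
$(uQ)(z)=-\delta_{xz}$ for $z<b$, whence
\begin{equation}\label{MBI1}
G^{[b}(x,y)=G^{[b}(x,0)\pi(y)-\Hs{y}(x),\qquad y\le b .
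\end{equation}
Taking $y=b$ shows that $G^{[b}(x,0)=\Hs{b}(x)/\pi(b)$. The third identity now
follows from \eqref{dynkin} with $f=1$.

(1). We let $b\to\infty$, noting that a path is bounded on $[0,t]$ for every
$t<\zeta$. In each case one constant remains to be found. Positivity of $G$ bounds
it from below, and \eqref{dynkin} bounds it from above.

Suppose that every state is transient. Then $0$ is not absorbing, so $\beta+q>0$,
and \eqref{MBI1} gives $G(x,y)=G(x,0)\pi(y)-\Hs{y}(x)$. By \eqref{Hgf}, for
$s\in[0,s_0)$,
\[
0\le\sum_{y\ge0}G(x,y)s^y
=\pi^*[s]\left(G(x,0)-\int_0^s\frac{v^x\varpi^*[v]}{\psi(v)}\,dv\right),
\]
so $I(x)\le G(x,0)<\infty$. Convexity gives $\psi(v)\le\psi(0)(1-v/s_0)$ on
$[0,s_0]$, so $\int_0^{s_0}dv/\psi(v)=\infty$. Since $I(0)<\infty$, the
nonincreasing function $\varpi^*$ must tend to $0$ at $s_0$. As $0\le I\le I(0)$,
Fubini's theorem and \eqref{Qgf} yield
\[
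QI(z)=\int_0^{s_0}\left(zv^{z-1}-\frac{\phi(v)}{\psi(v)}v^z\right)\varpi^*[v]\,dv
=\int_0^{s_0}\bigl(v^z\varpi^*[v]\bigr)'\,dv=-\delta_{z0}.
\]
Now \eqref{dynkin} with $f=I$ and $A=[b$ gives $0\le I(x)-G^{[b}(x,0)$. Letting
$b\to\infty$, we conclude that $G(x,0)=I(x)$.

Suppose instead that $\beta=q=0$. As $0$ is absorbing, \eqref{MBI2} with $a=0$
gives
\[
yG(x,y)=h(x,0)W(y-1)-W(y-x-1),\qquad y\ge1 .
\]
Hence $0\le\sum_{y\ge1}yG(x,y)s^{y-1}=(h(x,0)-s^x)/\psi(s)$ for $s\in(0,s_0)$, so
$h(x,0)\ge s_0^x$. On the other hand, $f(z)=s_0^z$ satisfies $Qf=0$ by
\eqref{Qgf}, so \eqref{dynkin} with $A=(0,b)^\complement$ gives
$\PP_x(T_0<T_{[b}\wedge\zeta)\le s_0^x$. Letting $b\to\infty$, we conclude that
$h(x,0)=s_0^x$.

(2). The formula for $\PP_x(T_0<\zeta)$ when $\beta=q=0$ has just been proved. The
two quotients follow from (1) and $G(x,y)=h(x,y)G(y,y)$. Finally, every state
leads to $0$. So if all states are recurrent, they form a single recurrent class
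and every hitting probability equals $1$.
\end{proof}

\end{document}
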